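\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Prob}{\mathsf{Prob}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\KL}{\,\|\,}

\begin{document}

\title{Compressing Ergodic Quantum Sources on the Fly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bennett, Harrow and Lloyd asked for a quantum analogue of Lempel--Ziv coding that compresses an unknown ergodic source on the fly. The answer is shown to depend on whether the length of the output is measured. If it is not, then an efficient one-pass code compresses every state to its $k^{th}$-order empirical entropy plus lower order terms, and every ergodic source to its entropy rate. If it is, then a code that preserves entanglement for all ergodic sources can come within any fixed $\delta>0$ of the entropy rate. However, it cannot attain this rate, and it cannot work on the fly with sublinear memory.

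\smallskip
\noindent \textbf{Keywords.} Quantum data compression, universal coding, empirical entropy, ergodic sources
\end{abstract}

\maketitle

\section{Introduction}

\paragraph{\bf Universal string compression.}
The compressor of Ziv and Lempel \cite{ZL78} reads its input once, knows nothing about the source, and attains the entropy rate of every stationary ergodic source. Behind this lies a guarantee for individual inputs: over a fixed alphabet, a string of length $n$ is compressed to its $k^{th}$-order empirical entropy plus $o(n)$ bits, for all $k \in o(\log n)$ at once \cite{KM99}.

\medskip

\paragraph{\bf Universal quantum compression.}
A known quantum source can be compressed to its von Neumann entropy rate. This is due to Schumacher \cite{Sch95} for i.i.d.\ sources, and to Bjelakovi\'c and Szko{\l}a \cite{BS05}, building on \cite{BKSS04}, for ergodic sources. For unknown sources, the following results are closest to ours.
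\begin{itemize}
\item If an upper bound on the entropy rate is given, then there is a universal code of fixed length. This was shown in \cite{JHHH98} for i.i.d.\ sources and by Kaltchenko and Yang \cite{KY03} for ergodic sources. Neither paper gives an efficient algorithm.
\item For i.i.d.\ sources no such bound is needed. Hayashi and Matsumoto \cite{HM02} estimate the entropy by a gentle measurement, and \cite{JP03,BHL06} give polynomial time algorithms.
\item For i.i.d.\ sources there are also universal codes whose length is never measured. Hayashi \cite{Hay10} obtains logarithmic redundancy, and \cite{BCG14} gives a streaming algorithm for qubits.
\end{itemize}
Bennett, Harrow and Lloyd conclude \cite{BHL06} by asking for a method for \emph{ergodic} sources that, like Lempel--Ziv coding, adapts to its input and compresses it on the fly. There are two obstacles. The input may be entangled, so that no choice of a local basis reduces the task to a classical one. Moreover, the length of the output is an observable, and reading it disturbs the input. We show that the first obstacle can be removed completely, whereas the second one cannot.

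\medskip

\paragraph{\bf Entropy bounds for one-pass quantum compressors.}
We define the $k^{th}$-order empirical entropy $H_k(\rho)$ of an arbitrary state $\rho$ of $n$ qudits. For every $\varepsilon>0$ we construct a lossless code that reads its input once, with $\cO(n^{\varepsilon})$ qubits of workspace and $\cO(n^{1+\varepsilon})$ operations. Its length observable $L_n$ satisfies
\begin{equation}\label{eq-main}
\tr(\rho L_n) \le H_k(\rho) + \cO\bigg(\frac{(k+1)\,n}{\log n}\bigg)
\end{equation}
for all $\rho$ and all $k<n$. For every ergodic source, $L_n/n$ converges in probability to the entropy rate. Thus the code has the guarantees of Lempel--Ziv coding, although it does not parse its input into phrases; the part of the dictionary is played by a register of the Schur transform. If efficiency is not required, then the error term in \eqref{eq-main} can be lowered to $\cO(\log n)$ for every fixed $k$ (Theorem~\ref{thm-log}).

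\medskip

\paragraph{\bf Codes with measured length.}
In order to save channel uses or storage, the encoder has to learn how long its output is. This is the model of \cite{HM02,JP03,BHL06}. Let $s$ be the entropy rate of the source. We prove the following.
\begin{itemize}
\item For every $\delta>0$, one efficient code compresses all ergodic sources at rate at most $s+\delta$, with entanglement fidelity tending to $1$ (Theorem~\ref{thm-delta}).
\item No code does this with $\delta=0$, even with unlimited computing power (Theorem~\ref{thm-no-rate}).
\item No code with $o(n)$ qubits of memory does this for $\delta<1$ (Theorem~\ref{thm-no-stream}).
\item Both limitations disappear if only product inputs have to be reproduced, as for an ergodic sequence of non-orthogonal signal states (Theorem~\ref{thm-product}).
\end{itemize}
The two negative results have no counterpart for i.i.d.\ sources or for classical lossless coding.

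Several ingredients come from earlier work. To prove \eqref{eq-main}, we bound the code length by the cost of an arbitrary $k^{th}$-order model, paying for the missing context at the start of each piece of the input, and then insert the empirical model. This scheme is used for grammar-based compression of strings in \cite{ON19} and of trees in \cite{HLS21}. Lemma~\ref{lem-kraft} is the dual form of the Markov entropy decomposition \cite{PH11}; the case of three sites goes back to \cite{LR73}. Lemma~\ref{lem-chunk} is Hayashi's universal approximation of tensor powers \cite{Hay10}, and the measurement in Lemma~\ref{lem-round} is that of \cite{HM02}. Lemma~\ref{lem-diag} is a diagonalization in the style of Shields' proof that there are no universal redundancy rates \cite{Shi93}.

\section{Preliminaries}

Logarithms are to base $2$. We fix $d \ge 2$ and call a copy of $\mathbb{C}^d$ a \emph{site}. Constants in the $\cO$-notation may depend on $d$ and on the parameter $\gamma$ from Section~\ref{sec-pass}. For Hermitian operators, $A \le B$ means that $B-A$ is positive semidefinite.

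\subsection{States and entropy}

A \emph{state} is a density matrix. Let $S(\tau)=-\tr(\tau\log\tau)$ and $D(\tau\KL\sigma)=\tr(\tau(\log\tau-\log\sigma))$. For a state $\tau$ of $k+1$ sites, let $\tau'$ be its marginal on the first $k$ sites, and let
$$h(\tau)=S(\tau)-S(\tau')$$
be the conditional entropy of the last site. We use three standard facts, see e.g.\ \cite{OP93}.
\begin{enumerate}[(E1)]
\item Conditioning on further sites does not increase conditional entropy (strong subadditivity \cite{LR73}).
\item $0 \le D(\tau'\KL\sigma') \le D(\tau\KL\sigma)$.
\item If $0<A\le B$, then $\log A\le\log B$. In particular, $\tau\le c\sigma$ implies $D(\tau\KL\sigma)\le\log c$.
\end{enumerate}

\subsection{Sources}

A \emph{(stationary) source} is a sequence of states $\rho_n$ of $n$ sites such that tracing out the first or the last site of $\rho_{n+1}$ gives $\rho_n$. By (E1), the numbers $h(\rho_{k+1})$ are non-increasing in $k$. Their limit is the \emph{entropy rate} $s$. We have $S(\rho_n)\ge ns$ and $S(\rho_n)/n\to s$.

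For an operator $a$ on $k+1$ sites, let $a^{[i]}$ be its copy on the sites $i,\ldots,i+k$. The source is \emph{ergodic} if for all $k$ and all Hermitian $a$,
\begin{equation}\label{eq-ergodic}
\lim_{n\to\infty}\ \tr\bigg[\rho_n\Big(\frac1n\sum_{i=1}^{n-k}a^{[i]}-\tr(\rho_{k+1}a)\Big)^{2}\bigg]=0 .
\end{equation}
This is equivalent to the usual definition as an extremal translation invariant state. We identify a classical stationary process with the source whose states are diagonal and carry its distributions. An ergodic process gives an ergodic source.

\subsection{Models and higher-order empirical entropy}

Let $\rho$ be a state of $n$ sites and $0\le k<n$. Let $\rho^{(k+1)}$ be the average of the marginals of $\rho$ on the $n$ cyclic intervals of length $k+1$. The \emph{$k^{th}$-order (unnormalized) empirical entropy} of $\rho$ is
$$H_k(\rho)=n\cdot h(\rho^{(k+1)}).$$
For a string of basis vectors this is the cyclic version of the classical notion.

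\begin{example}
Let $\rho$ consist of $n/2$ consecutive Bell pairs. Measuring every site in any basis produces at least $n/2$ bits of entropy, so a classical compressor applied in a local basis cannot do better than that. On the other hand, $\rho^{(k+1)}$ is a mixture of two states of rank at most $4$. Hence $S(\rho^{(k+1)})\le3$, and (E1) gives $H_k(\rho)\le 3n/(k+1)$.
\end{example}

A \emph{$k^{th}$-order model} is a positive definite state $\sigma$ of $k+1$ sites. Its \emph{cost} on $n$ sites is the observable
$$C_\sigma^n=\sum_{i=1}^{n-k}a_\sigma^{[i]},\qquad\text{where}\quad a_\sigma=\log(\sigma'\otimes\id)-\log\sigma .$$
For $n\le k$ the sum is empty. In general, the summands do not commute.

\begin{lemma}\label{lem-model}
Let $\sigma$ be a $k^{th}$-order model.
\begin{enumerate}[(i)]
\item $a_\sigma\ge-\log d$.
\item $h(\tau)\le\tr(\tau a_\sigma)\le h(\tau)+D(\tau\KL\sigma)$ for every state $\tau$ of $k+1$ sites.
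\item $\tr(\rho C^n_\sigma)\le H_k(\rho)+nD(\rho^{(k+1)}\KL\sigma)+k\log d$ for every state $\rho$ of $n>k$ sites.
\end{enumerate}
\end{lemma}

\begin{proof}
Averaging $\sigma$ over conjugation by the $d^2$ generalized Pauli operators on the last site gives $\sigma'\otimes\id/d$. One of the terms is $\sigma/d^2$. Hence $\sigma\le d\,\sigma'\otimes\id$, and (E3) gives (i). Statement (ii) follows from (E2) and the identity
$$\tr(\tau a_\sigma)=h(\tau)+D(\tau\KL\sigma)-D(\tau'\KL\sigma').$$
The sum of the copies of $a_\sigma$ on all $n$ cyclic intervals has expectation $n\tr(\rho^{(k+1)}a_\sigma)$. The cost $C^n_\sigma$ omits $k$ of these copies. So (iii) follows from (i) and (ii).
\end{proof}

For a given $\tau$, the divergence $D(\tau\KL\sigma)$ can be made arbitrarily small by mixing $\tau$ with a little of the maximally mixed state. The next lemma replaces the fact that a Markov chain defines a probability distribution on strings.

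\begin{lemma}\label{lem-kraft}
For every $k^{th}$-order model $\sigma$ and every $n\ge1$ we have $\tr 2^{-C^n_\sigma}\le d^k$.
\end{lemma}

\begin{proof}
This is clear for $n\le k$. Otherwise let $Z=\tr2^{-C^n_\sigma}$ and $\tau=2^{-C^n_\sigma}/Z$, so that $S(\tau)=\tr(\tau C^n_\sigma)+\log Z$. Let $\tau_i$ be the marginal of $\tau$ on the sites $i,\ldots,i+k$. The chain rule, (E1) and Lemma~\ref{lem-model}(ii) give
$$S(\tau)\le k\log d+\sum_{i=1}^{n-k}h(\tau_i)\le k\log d+\tr(\tau C^n_\sigma).$$
Thus $\log Z\le k\log d$.
\end{proof}

\subsection{Codes}

A \emph{lossless code} for $n$ sites is an isometry that maps some orthonormal basis of $(\mathbb{C}^d)^{\otimes n}$ to distinct words of a prefix-free subset of $\{0,1\}^*$ \cite{SW01}. The words are regarded as orthonormal vectors. They may be padded with zeros to a common length. The \emph{length observable} $L$ multiplies each basis vector by the length of its word.

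By Kraft's theorem, an operator $L$ with positive integer eigenvalues is the length observable of a lossless code if and only if $\tr2^{-L}\le1$. Together with $D\ge0$, this gives
\begin{equation}\label{eq-converse}
\tr(\rho L)\ge S(\rho).
\end{equation}

A \emph{code with measured length} consists of completely positive maps $\mathcal{E}_y$ whose sum preserves the trace, and of channels $\mathcal{D}_y$. Here $y$ ranges over finitely many classical outcomes. The map $\mathcal{E}_y$ sends $n$ sites to $m(y)$ qubits, and $\mathcal{D}_y$ sends these back to $n$ sites. We write $m$ for the random variable $m(y)$. The outcome $y$ is not charged for, which only strengthens our negative results. In our constructions it just records lengths.

Let $K$ range over the Kraus operators of all maps $\mathcal{D}_y\circ\mathcal{E}_y$, and let $m(K)=m(y)$ for the corresponding outcome $y$. We have $\sum_KK^\dagger K=\id$. For a set $I$ of lengths define
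$$F(\rho,I)=\sum_{K:\,m(K)\in I}|\tr(\rho K)|^2 .$$
The sum $F(\rho)$ over all $K$ is the \emph{entanglement fidelity} \cite{Sch96}. For a pure state it is the usual fidelity. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq-cs}
|\tr(\rho K)|^2\le\tr(\rho K^\dagger K),\qquad\text{and hence}\qquad F(\rho,I)\le\Prob(m\in I).
\end{equation}

The code \emph{streams with memory $b$} if the encoder has the following form. It reads the sites one at a time. After each site it applies a quantum instrument to that site and its memory; the instrument may depend on $n$ and on all earlier outcomes. This step leaves at most $b$ qubits in the memory and emits a number of qubits that is determined by the outcomes so far. At the end the memory is empty, and $y$ is the list of all outcomes.

\section{Schur coding in one pass}

\subsection{Coding a single chunk}

A \emph{block} consists of $\ell$ consecutive sites and has dimension $D=d^\ell$. A \emph{chunk} consists of $N=D^3$ consecutive blocks. Schur--Weyl duality gives
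$$(\mathbb{C}^D)^{\otimes N}\cong\bigoplus_\lambda Q_\lambda\otimes P_\lambda ,$$
where $\lambda$ ranges over the partitions of $N$ into at most $D$ parts. For every state $\tau$ of a block, $\tau^{\otimes N}$ has the form $\bigoplus_\lambda q_\lambda(\tau)\otimes\id$ with $q_\lambda(\tau)\ge0$.

A basis of $Q_\lambda$ is indexed by the Gelfand--Tsetlin patterns with top row $\lambda$. Such a pattern consists of $D(D+1)/2$ integers between $0$ and $N$. A basis of $P_\lambda$ is indexed by the standard tableaux of shape $\lambda$, which can be ranked and unranked in polynomial time by means of the hook length formula. Bacon, Chuang and Harrow \cite{BCH06} implement the change to this basis, with accuracy $\eta$, by a circuit of size polynomial in $N$, $D$ and $\log(1/\eta)$.

We assign to a basis vector the word $w_1w_2w_3$, where
\begin{itemize}
\item $w_1$ is its pattern, with $\lceil\log(N+1)\rceil$ bits per entry,
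\item $w_2$ is the rank of its tableau, written with $\lceil\log\dim P_\lambda\rceil$ bits, and
\item $w_3$ is a second copy of $\lambda$, with $\lceil\log(N+1)\rceil$ bits for each of the $D$ parts.
\end{itemize}
Since $w_1$ determines $|w_2|$, these words form a prefix-free set. Let $\Lambda$ be the length observable of this code. We have $|w_1w_3|\le\frac54D^2(3\log D+2)\le 4N-1$. Therefore
\begin{equation}\label{eq-chunk-length}
\Lambda\le4N+\log\dim P_\lambda\qquad\text{on } Q_\lambda\otimes P_\lambda .
\end{equation}
In particular, $\Lambda$ is at most a constant times the number of sites in the chunk.

\begin{lemma}\label{lem-chunk}
For every state $\tau$ of a block we have $2^{-\Lambda}\ge(\tau/16)^{\otimes N}$.
\end{lemma}

\begin{proof}
Since $\tau^{\otimes N}$ has trace one, $\tr q_\lambda(\tau)\cdot\dim P_\lambda\le1$. Hence $q_\lambda(\tau)\le\id/\dim P_\lambda$, and the lemma follows from \eqref{eq-chunk-length}.
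\end{proof}

\subsection{Coding the whole input}\label{sec-pass}

Fix $0<\gamma\le1/200$. We cut the input into chunks from left to right. The chunk that starts at site $t$ has block length
$$\ell=\max\{1,\lfloor\gamma\log_dt\rfloor\}$$
and thus $\cO(t^{4\gamma})$ sites. When the input ends, a \emph{rest} of $u=\cO(n^{4\gamma})$ sites may be left over. It is written down with $\lceil\log d\rceil$ qubits per site.

Concatenating the words of the chunks and the rest gives a lossless code $V_n$. Its length observable $L_n$ is the sum of $u\lceil\log d\rceil$ and of the observables $\Lambda$ of the chunks, so $L_n=\cO(n)$. Chunks that start after site $\sqrt n$ have block length $\Omega(\log n)$. Hence the total number of blocks is
$$\beta=\cO(n/\log n).$$

A \emph{one-pass encoder} applies gates to a workspace, into which it moves the input sites from left to right. Its only access to the output is to append a workspace qubit to it, controlled by another workspace qubit.

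\begin{theorem}\label{thm-efficient}
The code $V_n$ can be implemented, with any inverse polynomial accuracy, by a one-pass encoder with $n^{\cO(\gamma)}$ qubits of workspace and $n^{1+\cO(\gamma)}$ operations. It can also be implemented by an ordinary circuit of size $n^{1+\cO(\gamma)}$, which pads the output with zeros. Decoding has the same cost.
\end{theorem}

\begin{proof}
For each chunk, the encoder computes $w_1$, $w_2$ (padded with zeros) and $w_3$ in place. This takes $n^{\cO(\gamma)}$ gates. It appends $w_1$. It then computes from $w_3$ which qubits belong to $w_2$, appends these, and uncomputes the control qubits. Finally it appends $w_3$. Now the workspace is clean.

For an ordinary circuit we transform all chunks in parallel. Concatenating the padded words, and the inverse of this map, are classical computations that take time $n^{1+\cO(\gamma)}$ on a multitape Turing machine. By \cite{PF79,Ben73} they are carried out by a reversible circuit of size $n^{1+\cO(\gamma)}$ that leaves no garbage. In both cases the decoder undoes the steps of the encoder.
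\end{proof}

\section{Entropy bounds for lossless codes}

Let $\sigma$ be a $k^{th}$-order model. Let $\widetilde C_\sigma$ be the sum, over all blocks, of the cost of $\sigma$ on that block. Thus $\widetilde C_\sigma$ consists of those summands of $C^n_\sigma$ that lie within a single block.

\begin{lemma}\label{lem-dominate}
Let $r=(4+k\log d)\beta+u\lceil\log d\rceil$. Then
$$2^{-L_n}\ge2^{-r}\,2^{-\widetilde C_\sigma}\qquad\text{and}\qquad L_n\le C^n_\sigma+\cO\bigg(\frac{(k+1)\,n}{\log n}\bigg),$$
where the constant does not depend on $k$ or $\sigma$.
\end{lemma}

\begin{proof}
For a chunk with block length $\ell$, apply Lemma~\ref{lem-chunk} to the state $\tau$ that is proportional to $2^{-C^\ell_\sigma}$. By Lemma~\ref{lem-kraft} we have $\tau\ge d^{-k}2^{-C^\ell_\sigma}$. Inequalities between positive semidefinite operators are preserved by tensor products. Taking the product over all chunks and the rest gives the first inequality.

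By (E3) we get $L_n\le\widetilde C_\sigma+r$. The difference $C^n_\sigma-\widetilde C_\sigma$ is a sum of at most $k\beta+u$ copies of $a_\sigma$. By Lemma~\ref{lem-model}(i) it is at least $-(k\beta+u)\log d$.
\end{proof}

\begin{theorem}\label{thm-entropy}
For every state $\rho$ of $n\ge2$ sites and every $0\le k<n$ we have
$$\tr(\rho L_n)\le H_k(\rho)+\cO\bigg(\frac{(k+1)\,n}{\log n}\bigg).$$
\end{theorem}

\begin{proof}
Combine Lemma~\ref{lem-dominate} with Lemma~\ref{lem-model}(iii), and choose $\sigma$ such that $D(\rho^{(k+1)}\KL\sigma)\le1/n$.
\end{proof}

\begin{theorem}\label{thm-source}
For every source with entropy rate $s$ we have $\tr(\rho_nL_n)/n\to s$. If the source is ergodic, then also $\tr(\rho_n|L_n/n-s|)\to0$.
\end{theorem}

\begin{proof}
Let $\eta>0$. By Lemma~\ref{lem-model}(ii) there are $k$ and a model $\sigma$ such that $c=\tr(\rho_{k+1}a_\sigma)\le s+\eta$. Lemma~\ref{lem-dominate} and \eqref{eq-converse} give
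$$ns\le\tr(\rho_nL_n)\le cn+o(n).$$
This proves the first statement.

Now let the source be ergodic. Let $P$ and $Q$ be the spectral projectors of the events $L_n>(c+3\eta)n$ and $\widetilde C_\sigma\le(c+\eta)n$, respectively. The operator norm of $C^n_\sigma-\widetilde C_\sigma$ is at most $(k\beta+u)\|a_\sigma\|=o(n)$. So \eqref{eq-ergodic} and Chebyshev's inequality give $\tr(\rho_nQ)\to1$. By Lemma~\ref{lem-dominate},
$$2^{-(c+\eta)n}Q\le2^{-\widetilde C_\sigma}\le2^r2^{-L_n}.$$
Multiplying by $P$ on both sides yields $\|PQ\|^2=\|PQP\|\le2^{r-2\eta n}$, which tends to $0$. With the Hilbert--Schmidt norm $\|\cdot\|_2$ we obtain
$$\sqrt{\tr(\rho_nP)}=\|P\sqrt{\rho_n}\|_2\le\|PQ\|+\|(\id-Q)\sqrt{\rho_n}\|_2\to0 .$$
Hence $\Prob(L_n>(s+4\eta)n)\to0$ for every $\eta>0$. The random variable $L_n/n-s$ is bounded, so the expectation of its positive part tends to $0$. Its expectation is non-negative, and therefore the same holds for its negative part.
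\end{proof}

In particular, keeping only the first $\lceil Rn\rceil$ qubits of the padded output is a code of fixed length with $F(\rho_n)\to1$ for all ergodic sources with $s<R$. This is an efficient version of the theorem of Kaltchenko and Yang \cite{KY03}.

The error term in Theorem~\ref{thm-entropy} comes from the block boundaries. It can be avoided by coding all $n$ sites together. We do not know an efficient implementation of the following code. The case $k=0$ is due to Hayashi \cite{Hay10}.

\begin{theorem}\label{thm-log}
For every $n\ge2$ there is a lossless code whose length observable $L$ satisfies
$$\tr(\rho L)\le H_k(\rho)+\cO(d^{2k}\log n)$$
for every state $\rho$ of $n$ sites and every $0\le k\le\log_dn$.
\end{theorem}

\begin{proof}
Let $q=d^{k+1}$ and $\xi=1/(nq^2)$. Given a state $\tau$ of $k+1$ sites, round the real and imaginary parts of its entries to the nearest multiples of $\xi$, keeping the matrix Hermitian. The result $\hat\tau$ satisfies $\|\hat\tau-\tau\|<q\xi$. So $\hat\tau+q\xi\id$ is positive definite, dominates $\tau$, and has trace at most $1+2/n$. Its normalization $\sigma$ is a model with $D(\tau\KL\sigma)\le3/n$ by (E3). Let $\mathcal{N}_k$ be the set of models that arise in this way. Then $\log|\mathcal{N}_k|=\cO(d^{2k}\log n)$. Define
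$$W=\sum_{0\le k\le\log_dn}\ \sum_{\sigma\in\mathcal{N}_k}\frac{2^{-C^n_\sigma}}{2^{k+1}\,d^k\,|\mathcal{N}_k|}\qquad\text{and}\qquad L=\lceil-\log W\rceil .$$
By Lemma~\ref{lem-kraft} we have $\tr2^{-L}\le\tr W<1$. Thus $L$ is the length observable of a lossless code. Since $W$ dominates each of its summands, (E3) gives $L\le C^n_\sigma+\cO(d^{2k}\log n)$ for all $\sigma\in\mathcal{N}_k$. Now apply Lemma~\ref{lem-model}(iii) to the model obtained from $\tau=\rho^{(k+1)}$.
\end{proof}

\section{Extension to codes with measured length}

\begin{lemma}\label{lem-round}
Let $L$ be the length observable of a lossless code and let $\Delta\ge1$ be an integer. There is a code with measured length such that, for every state $\rho$,
\begin{enumerate}[(i)]
\item $m$ is distributed as $X+U$, and
\item $F(\rho)\ge1-\E|X-X'|/\Delta$.
\end{enumerate}
Here $X$, $X'$ and $U$ are independent, $X$ and $X'$ have the distribution of $L$ in the state $\rho$, and $U$ is uniform on $\{0,\ldots,\Delta-1\}$.
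\end{lemma}

\begin{proof}
The encoder applies the lossless code and picks a uniformly random residue class modulo $\Delta$. It measures the least integer $m\ge L$ in this class and keeps the first $m$ qubits of the padded word. The discarded qubits are zero. The decoder restores them and inverts the lossless code.

The Kraus operator for the outcome $m$ is $\Delta^{-1/2}\Pi_m$, where $\Pi_m$ is the spectral projector of the event $m-\Delta<L\le m$. This gives (i). Two integers $x$ and $x'$ lie together in $\max\{0,\Delta-|x-x'|\}$ of the intervals $(m-\Delta,m]$. Hence
\[
F(\rho)=\frac1\Delta\sum_m\big(\tr(\rho\Pi_m)\big)^2\ge1-\frac{\E|X-X'|}{\Delta}. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm-delta}
For every $\delta>0$ there are codes with measured length, implemented by circuits of size $n^{1+\cO(\gamma)}$, such that for every ergodic source with entropy rate $s$,
$$F(\rho_n)\to1\qquad\text{and}\qquad\Prob\big(m>(s+\delta)n\big)\to0 .$$
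\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem-round} to $L_n$ with $\Delta=\lceil\delta n/2\rceil$. By Theorem~\ref{thm-source} we have $\E|X-sn|=o(n)$, and hence $\E|X-X'|=o(n)$. The value of $L_n$ can be computed and uncomputed from the padded word within the size bound of Theorem~\ref{thm-efficient}.
\end{proof}

\begin{theorem}\label{thm-product}
There are codes with measured length that stream with memory $\cO(n^{3/4})$ and have the following properties.
\begin{enumerate}[(i)]
\item $\E m\le\tr(\rho L_n)+\cO(n^{19/20})$ for every state $\rho$ of $n$ sites.
\item $F(\rho)\ge1-\cO(n^{-1/16})$ for every product state $\rho$ of $n$ sites.
\end{enumerate}
\end{theorem}

\begin{proof}
Combine consecutive chunks into $\cO(n^{1/4})$ groups of $\cO(n^{3/4})$ sites, and put the rest into the last group. The encoder collects a group and applies Lemma~\ref{lem-round} to it with $\Delta=\lceil n^{7/10}\rceil$. This gives (i).

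In a product state the lengths of the chunks are independent. Each of them is at most a constant times the number of sites of its chunk, which is $\cO(n^{1/50})$. So the length of a group has variance $\cO(n^{3/4+1/50})$, and the fidelity of a group is $1-\cO(n^{0.385-0.7})$. The fidelity of $\rho$ is the product of the fidelities of the groups, which is $1-\cO(n^{-0.065})$.
\end{proof}

Suppose that a stationary classical process selects a sequence of signal states, which need not be orthogonal or known to the encoder. By Theorems~\ref{thm-source} and~\ref{thm-product}, every such sequence is reproduced with fidelity $1-o(1)$, and $\E m/n$ tends to the von Neumann entropy rate of the source.

\section{Measured length versus ergodicity}

We now show that Theorem~\ref{thm-delta} can be improved neither to $\delta=0$ nor to sublinear memory. The counterexamples use only two basis vectors of a site, so we may assume that $d=2$.

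Throughout this section we fix a code with measured length for every $n$. For a binary process $X$ we write $F_n(X)$ and $F_n(X,I)$ for the fidelities of the diagonal state that carries the distribution of $X_1\cdots X_n$.

\subsection{Mixtures and modifications}

\begin{lemma}\label{lem-fidelity}
Let $\rho,\tilde\rho,\rho^1,\ldots,\rho^M$ be states of $n$ sites.
\begin{enumerate}[(i)]
\item $|\sqrt{F(\rho)}-\sqrt{F(\tilde\rho)}|\le\|\rho-\tilde\rho\|_1$.
\item Let $I_1,\ldots,I_M$ be disjoint sets of lengths such that $F(\rho^i,I_i^c)\le\varepsilon^2$ for all $i$. If $\rho$ is the average of the $\rho^i$, then $\sqrt{F(\rho)}\le M^{-1/2}+\varepsilon$.
\item If an operator $K$ has rank at most $r$ on the support of $\rho$, then $|\tr(\rho K)|^2\le\mu\tr(\rho K^\dagger K)$, where $\mu$ is the sum of the $r$ largest eigenvalues of $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $v(\rho)=(\tr(\rho K))_K$ is linear in $\rho$. For a state, its Euclidean norm is $\sqrt{F(\rho)}\le1$. The operator $\rho-\tilde\rho$ is $\frac12\|\rho-\tilde\rho\|_1$ times a difference of two states. This gives (i).

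For (ii), restrict $v(\rho^i)$ to the coordinates $K$ with $m(K)\in I_i$. The restrictions are pairwise orthogonal and have norm at most $1$, so their average has norm at most $M^{-1/2}$. Each remainder has norm at most $\varepsilon$.

For (iii), let $\Pi$ be the projector onto the range of $K\sqrt\rho$. Then $\tr(\rho K)=\tr(\sqrt\rho\,\Pi\cdot K\sqrt\rho)$. Apply the Cauchy--Schwarz inequality and use $\tr(\rho\Pi)\le\mu$.
\end{proof}

A \emph{block factor} of a process $(\xi_t)_{t\in\mathbb{Z}}$ is a process of the form $X_t=f(\xi_{t-w},\ldots,\xi_{t+w})$. For $0<p\le1/2$, let $\cB_p$ be the set of binary block factors $X$ of i.i.d.\ processes such that $\Prob(X_0=1)<p$. These processes are ergodic.

An \emph{$\varepsilon$-modification} of $X$ is a binary block factor $Y$ of a pair $(X,\xi)$ such that $\xi$ is i.i.d.\ and independent of $X$, and $\Prob(Y_0\ne X_0)\le\varepsilon$.

The next lemma turns modifications that the code can tell apart by their lengths into a single ergodic counterexample.

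\begin{lemma}\label{lem-diag}
Let $(M_j)_{j\ge1}$ be a non-decreasing sequence of positive integers. Assume that for all $X\in\cB_p$, all $M=M_j$ and all $0<\varepsilon<1$ there are arbitrarily large $n$ with the following property: there are $\varepsilon$-modifications $Y^1,\ldots,Y^M$ of $X$ and disjoint sets $I_1,\ldots,I_M$ such that $F_n(Y^i,I_i^c)\le\varepsilon^2$ for all $i$. Then there is a stationary mixing binary process $Z$ with
$$\liminf_{n\to\infty}F_n(Z)\le\lim_{j\to\infty}1/M_j .$$
\end{lemma}

\begin{proof}
Let $X^0$ be the process that is constantly $0$, and let $n_0=1$. Suppose that $X^{j-1}\in\cB_p$ and $n_{j-1}$ have been defined. Choose $\varepsilon_j\le2^{-j}/n_{j-1}$ so small that all $\varepsilon_j$-modifications of $X^{j-1}$ belong to $\cB_p$. The assumption yields $n=n_j>n_{j-1}$ and $\varepsilon_j$-modifications $Y^1,\ldots,Y^{M_j}$ of $X^{j-1}$. We realize them with fresh independent randomness.

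We switch between these processes very slowly. Let $A_t$ be uniform on $[0,1]$ and let $B_t$ be uniform on $\{1,\ldots,M_j\}$, all independent of each other and of everything so far. For a large integer $w$ put $J_t=B_{t^*}$, where $t^*$ is the position of the maximum of $A$ on $[t,t+w)$. Define
$$X^j_t=Y^{J_t}_t .$$
This is an $\varepsilon_j$-modification of $X^{j-1}$.

Consider the event that the maximum of $A$ on $[1,n+w)$ lies in $[n,w]$. It has probability at least $1-\varepsilon_j$ if $w$ is large enough. Given this event, $J_1=\cdots=J_n$, and the common value is uniform and independent of the $Y^i$. So the distribution of $X^j_1\cdots X^j_n$ is within total variation distance $\varepsilon_j$ of the average of the distributions of the $Y^i_1\cdots Y^i_n$. Lemma~\ref{lem-fidelity}(i) and (ii) give
$$\sqrt{F_{n_j}(X^j)}\le M_j^{-1/2}+3\varepsilon_j .$$

Since $\sum_j\varepsilon_j<\infty$, the limit $Z_t=\lim_jX^j_t$ exists almost surely. The process $Z$ is a factor of an i.i.d.\ process and is therefore stationary and mixing. It differs from $X^j$ on $[1,n_j]$ with probability at most $n_j\sum_{i>j}\varepsilon_i\le2^{-j}$. By Lemma~\ref{lem-fidelity}(i) we get $\sqrt{F_{n_j}(Z)}\le M_j^{-1/2}+5\cdot2^{-j}$.
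\end{proof}

\subsection{The entropy rate is not attainable}

A Kraus operator $K$ has rank at most $2^{m(K)}$. For an ergodic process $X$ with entropy rate $s$ and for $\eta>0$, the Shannon--McMillan theorem implies that the $2^{(s-\eta)n}$ most likely strings of length $n$ have total probability $o(1)$. Hence Lemma~\ref{lem-fidelity}(iii) yields
\begin{equation}\label{eq-short}
F_n\big(X,[0,(s-\eta)n]\big)\to0 .
\end{equation}

\begin{theorem}\label{thm-no-rate}
Assume that $\Prob(m>(s+\eta)n)\to0$ for every $\eta>0$ and every source in $\cB_{1/2}$, where $s$ is the entropy rate of the source. Then there is a stationary mixing binary process $Z$ with $\liminf_nF_n(Z)=0$.
\end{theorem}

\begin{proof}
We verify the assumption of Lemma~\ref{lem-diag} for $p=1/2$ and $M_j=j$. Let $X\in\cB_{1/2}$. For $0<\theta<1$, obtain $X^\theta$ from $X$ by replacing each symbol, independently with probability $\theta$, by a fair random bit. This is a $\theta$-modification of $X$. It belongs to $\cB_{1/2}$, so its entropy rate $s(\theta)$ is smaller than $1$.

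We claim that $s(\theta)$ is strictly increasing. For $\theta<\theta'$, the process $X^{\theta'}$ is distributed as the result of applying the same operation to $Y=X^\theta$ with some parameter $\kappa>0$. Let $T\subseteq[1,n]$ be the set of positions that this operation does not replace, and let $H$ denote Shannon entropy. For every fixed $T$, the chain rule gives $H((Y_t)_{t\in T})\ge\sum_{t\in T}H(Y_t\mid Y_1\cdots Y_{t-1})$. Conditioning on $T$, we obtain
$$H(X^{\theta'}_1\cdots X^{\theta'}_n)\ge(1-\kappa)H(Y_1\cdots Y_n)+\kappa n .$$
Thus $s(\theta')\ge(1-\kappa)s(\theta)+\kappa>s(\theta)$, as claimed.

Given $M$ and $\varepsilon$, choose distinct $\theta_1,\ldots,\theta_M\in(0,\varepsilon)$ and let $Y^i=X^{\theta_i}$. Choose $\eta>0$ so small that the intervals
$$I_i=\big((s(\theta_i)-\eta)n,\ (s(\theta_i)+\eta)n\big]$$
are disjoint. The lengths below $I_i$ contribute $o(1)$ to $F_n(Y^i)$ by \eqref{eq-short}. The lengths above $I_i$ contribute $o(1)$ by \eqref{eq-cs} and the assumption of the theorem. So $F_n(Y^i,I_i^c)\le\varepsilon^2$ for all large $n$.
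\end{proof}

\begin{corollary}
No sequence of codes with measured length satisfies $F(\rho_n)\to1$ and $\E m\le sn+o(n)$ for all ergodic sources.
\end{corollary}

\begin{proof}
Suppose that such codes exist, and consider a source in $\cB_{1/2}$. From $F(\rho_n)\to1$, \eqref{eq-cs} and \eqref{eq-short} we get $\Prob(m>(s-\eta)n)\to1$ for all $\eta>0$. Together with $\E m\le sn+o(n)$, this implies that $m/n\to s$ in probability. Now Theorem~\ref{thm-no-rate} gives an ergodic source with $\liminf_nF(\rho_n)=0$, a contradiction.
\end{proof}

\subsection{Sublinear memory does not suffice}

The last theorem shows that a streaming encoder with measured length cannot safely save even a small fixed fraction of the qubits on all sources of very low entropy.

\begin{theorem}\label{thm-no-stream}
Let $0<R<1$ and $0<p\le1/2$. Assume that the codes stream with memory $b=b(n)=o(n)$, and that $\Prob(m>Rn)\to0$ for every source in $\cB_p$. Then there is a stationary mixing binary process $Z$ with $\liminf_nF_n(Z)\le1/2$.
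\end{theorem}

\begin{proof}
We take every Kraus operator $K$ to be a product of Kraus operators of the steps of the encoder and of the decoder. Then $K$ determines how many qubits are emitted in each step.

Consider a segment of $B$ consecutive sites during which $K$ emits $e$ qubits. Let $\rho$ be a diagonal state in which this segment is uniformly distributed and independent of the other sites. We claim that
\begin{equation}\label{eq-burst}
|\tr(\rho K)|^2\le2^{e+2b-B}\tr(\rho K^\dagger K).
\end{equation}
By convexity we may assume that the sites outside the segment hold fixed basis vectors. Before the segment is read, the encoder has then produced a fixed vector in the tensor product of the emitted qubits and the memory. Its Schmidt rank is at most $2^b$. So after the segment has been read, the vector lies in a fixed space of dimension at most $2^b\cdot2^e\cdot2^b$, whatever the segment contained. Hence $K$ has rank at most $2^{e+2b}$ on the support of $\rho$. All non-zero eigenvalues of $\rho$ equal $2^{-B}$, and Lemma~\ref{lem-fidelity}(iii) proves \eqref{eq-burst}.

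We now verify the assumption of Lemma~\ref{lem-diag} for $M_j=2$. Let $X\in\cB_p$ and $0<\varepsilon<1$. Put $Y^1=X$, $I_1=[0,Rn]$ and $I_2=(Rn,\infty)$. By \eqref{eq-cs} we have $F_n(Y^1,I_1^c)\to0$.

Let $\eta=1-\sqrt R$, and choose an integer $G$ with $(1-\varepsilon/4)^{\eta G}\le\varepsilon^2/4$. Let $n=GB$, where $B$ is so large that $2^{b(n)-\eta B/2}\le\varepsilon/2$. Mark every $t\in\mathbb{Z}$ independently with probability $\varepsilon/(2B)$. Obtain $Y^2$ from $X$ by replacing $X_t$ by a fresh fair bit whenever $(t-2B,t]$ contains a mark. This is an $\varepsilon$-modification of $X$. Let $\rho$ be the diagonal state of $Y^2_1\cdots Y^2_n$, and let $\rho_\pi$ be this state conditioned on the set $\pi$ of marks.

Divide $[1,n]$ into $G$ segments of length $B$. A segment $[t,t+B)$ is \emph{hit} if $(t-B,t]$ contains a mark. The segments are hit independently, each with probability at least $1-\exp(-\varepsilon/2)\ge\varepsilon/4$. In $\rho_\pi$, a segment that is hit is uniformly distributed and independent of the other sites.

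Fix $K$ with $m(K)\le Rn$. Call a segment \emph{slow} if $K$ emits at most $(1-\eta)B$ qubits during it. Since $R=(1-\eta)^2$, at least $\eta G$ segments are slow. With probability at least $1-\varepsilon^2/4$, one of them is hit. In this case \eqref{eq-burst} gives
$$|\tr(\rho_\pi K)|^2\le2^{2b-\eta B}\tr(\rho_\pi K^\dagger K)\le\frac{\varepsilon^2}{4}\tr(\rho_\pi K^\dagger K).$$
In the remaining case we use \eqref{eq-cs}. Averaging over $\pi$, and applying the Cauchy--Schwarz inequality to each of the two cases, we obtain
$$|\tr(\rho K)|\le\Big(\frac\varepsilon2+\frac\varepsilon2\Big)\sqrt{\tr(\rho K^\dagger K)} .$$
Squaring and summing over $K$ gives $F_n(Y^2,I_2^c)\le\varepsilon^2$.
\end{proof}

For $\delta<1$, all sources in $\cB_p$ have $s+\delta\le R$ for some $R<1$ once $p$ is small enough. So the codes of Theorem~\ref{thm-delta} cannot be replaced by codes that stream with memory $o(n)$.

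Theorems~\ref{thm-no-rate} and~\ref{thm-no-stream} do not depend on the use of entanglement fidelity. Let $z$ be the distribution of $Z_1\cdots Z_n$, and consider the pure inputs $\sum_x\sqrt{z(x)}\exp(i\varphi_x)|x\rangle$ with independent uniform phases $\varphi_x$. Their average is the state of the source. Their average fidelity is
$$F_n(Z)+\sum_K\sum_{x\ne x'}z(x)z(x')\,|\langle x|K|x'\rangle|^2\le F_n(Z)+\max_xz(x).$$
Since $Z$ is mixing, the last term tends to $0$ unless $Z$ is constant, and then the double sum vanishes. These inputs are in general entangled, which by Theorem~\ref{thm-product} is unavoidable.

\end{document}
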